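\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
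\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jet}{\operatorname{jet}}

\title[Computing reductions in large weight]{Computing the reduction of crystalline representations in time polynomial in the logarithm of the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the semi-simplified reduction modulo $p$ of a crystalline representation of the Galois group of an unramified $p$-adic field can be computed in time polynomial in the number of digits of its Hodge-Tate weights and of its Frobenius matrix. This holds for every prime and every fixed dimension, with no condition on the slopes or on the reduction. The best previous bound was polynomial in the weights themselves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

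Let $V$ be a crystalline Galois representation with Hodge-Tate weights in an interval of length $h$. We want to find the semi-simplification $\bar V^{ss}$ of its reduction modulo $p$ from its filtered $\varphi$-module, when $h$ is large.

Formulas are known in special ranges. For the $2$-dimensional representations $V_{k,a_p}$ of $G_{\Q_p}$, they cover large slopes (\cite{BLZ,BL}) and many small slopes (from \cite{BG} to the recent \cite{BGV,GM}). There are partial results over unramified fields and in dimension $3$ (\cite{Guz,Liu}), and constraints valid in all weights (\cite{LTXZ,BGK}). Elsewhere one relies on algorithms. Berger \cite{Ber} gave one for $V_{k,a_p}$. Rozensztajn \cite{Roz} gave and implemented another, based on the Langlands correspondence for $\GL_2(\Q_p)$; no bound on its running time is proved there, and the tables stop at $k=104$. Caruso and Lubicz \cite[\S 2.5.3]{CL} treat all semi-stable representations, in time polynomial in $h$.

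We replace $h$ by $\log h$. A direct computation meets two kinds of objects of size $h$: powers of $p$ such as $p^h$, and polynomials such as $(u-p)^h$. We deal with them separately.

The powers of $p$ are removed by a choice of basis. In Section \ref{balanced} we show that a weakly admissible module has a basis, which we call balanced, in which three filtrations form a semi-stable triple modulo $p$. In Section \ref{periods} we prove that in such a basis the periods of a suitable Galois lattice have denominators of valuation only $O(\log h)$. The three filtrations also define a vector bundle on the projective line, by modifications of order $O(h)$ at $0$, $1$ and $\infty$. Modulo $p^N$, it differs by a modification of order $O(N)$ from the pull-back under $x\mapsto x^p$ of the same bundle with the weights divided by $p$. So the expansions of its sections can be computed one digit of the weights at a time (Section \ref{digits}). In Sections \ref{sections} and \ref{reduction} we recover $\bar V^{ss}$ from these expansions by linear algebra.

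To state the result we need a short way of writing numbers like $p^h$. Fix a prime $p$, a finite unramified extension $F$ of $\Q_p$, a finite extension $\K$ of $F$, and a $\Q_p$-basis of $\K$ made of algebraic numbers. An element of $\K$ is given in \emph{sparse form} if each of its coordinates is given as a finite sum $\sum_j a_jp^{n_j}$, with the integers $a_j$ and $n_j$ written in binary. A filtered $\varphi$-module over $F$ of rank $d$ with coefficients in $\K$ is described by its labelled weights and by the matrices of Frobenius in bases adapted to the filtration.

\begin{theo*}
Fix $p$, $F$, $\K$ and $d$. There is a deterministic algorithm with the following properties. Its input is a weakly admissible filtered $\varphi$-module of rank $d$, with weights written in binary and matrices in sparse form. Its output is the isomorphism class of $\bar V^{ss}$, where $V$ is the associated representation of $G_F$. Its running time is polynomial in the number of bits of the input.
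\end{theo*}

For instance, if $a$ and $n>0$ are integers, then $\bar V_{k,ap^n}^{ss}$ is computed in time polynomial in $\log k$, $\log n$ and $\log|a|$. The output is the full semi-simple representation, including its unramified part.

The algorithm has not been implemented, and we make no claim about the dependence on $p$, $F$, $\K$ or $d$. Unlike \cite{CL}, it does not treat ramified base fields or non-zero monodromy. Its first step uses quantifier elimination, which for $V_{k,a_p}$ can be replaced by the formula of Section \ref{example}.

\subsection{Notation}

Until Paragraph \ref{otherfields} we take $F=\K=\Q_p$. Let $D$ be the filtered $\varphi$-module and $V=V_{\mathrm{cris}}(D)$, with the covariant convention. After a twist, the jumps $\hh=(h_1,\dots,h_d)$ of the filtration satisfy $h\geq h_1\geq\dots\geq h_d\geq0$, where $h\geq2$. A basis is \emph{adapted} if $\Fil^j$ is spanned by the vectors of index $i$ with $h_i\geq j$. We write $t_H$ and $t_N$ for the Hodge and Newton numbers. Implied constants depend only on $p$ and $d$.

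We normalize the valuation by $v(p)=1$. Let $L=\Q_p(\varpi)$ with $\varpi^e=p$, where $e$ is fixed in Proposition \ref{exist}. Its ring of integers is $R$ and its residue field is $\F_p$. We write $p^r$ for $\varpi^{er}$.

Bases are rows and coordinates are columns. The valuation of a matrix is the least valuation of its entries. For $\mu=(\mu_1,\dots,\mu_d)$, we denote by $a^\mu$ the diagonal matrix with entries $a^{\mu_i}$. For $I\subset\{1,\dots,d\}$ we set $\mu_I=\sum_{i\in I}\mu_i$, and $b_I=\bigwedge_{i\in I}b_i$ if $b$ is a basis. We write $\det b$ for $b_1\wedge\dots\wedge b_d$.

\section{Balanced bases}\label{balanced}

\subsection{Definition}

Let $g\in\GL_d(R)$, let $\mu\in\mathbb R^d$, and let $W$ be a subspace of $\F_p^d$. We denote by $\deg(W;g,\mu)$ the minimum of $\mu_I$ over the sets $I$ for which the $I$-th Pl\"ucker coordinate of $\bar g^{-1}W$ is non-zero. This is the degree of $W$ for the decreasing filtration in which the $i$-th column of $\bar g$ has weight $\mu_i$.

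\begin{defi}
A basis $b$ of $D_L$ is balanced, with data $(m,g_1,g_\infty)$, if $m\in\frac1{e(p-1)}\Z^d$ and $g_1,g_\infty\in\GL_d(R)$ are such that $\varphi(b)=b\,g_\infty\,p^{(p-1)m}$, the basis $bg_1$ is adapted, and
\begin{equation}\label{bal}
\deg_0W+\deg_1W+\deg_\infty W\leq0\qquad\text{for all }W\subset\F_p^d.
\end{equation}
Here $\deg_0W=\deg(W;1,m)$, $\deg_1W=\deg(W;g_1,\hh)$ and $\deg_\infty W=\deg(W;g_\infty,-pm)$. We set $g_0=1$.
\end{defi}

Let $m_i$ be the smallest entry of $m$. Applying \eqref{bal} to the $i$-th column of $\bar g_\infty$ gives $m_i-pm_i\leq0$. As $t_N=t_H$, we get
\begin{equation}\label{mbound}
m_i\geq0\ \text{ for all }i,\qquad \textstyle\sum_im_i=t_H/(p-1)\leq dh.
\end{equation}

\subsection{Existence}

The next result plays the role of Laffaille's theorem on strongly divisible lattices. The use of convexity in the building follows Cornut's treatment \cite{Cor} of that theorem.

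\begin{prop}\label{exist}
There is an integer $e$, depending only on $p$ and $d$, such that $D_L$ has a balanced basis for every weakly admissible $D$ of dimension $d$.
\end{prop}

\begin{proof}
Let $\B$ be the space of valuations (additive norms) on $D$, that is, the extended building of $\GL(D)$. It is a proper CAT(0) space; see \cite{BH} for the general facts used below. We have $\B=\B_0\times\mathbb R$, where $\B_0$ consists of the valuations that vanish on a fixed generator of $\det D$.

For $w\in\B$ let $\bar D=\bigoplus_{0\leq\alpha<1}\{w\geq\alpha\}/\{w>\alpha\}$. An orthogonal basis for $w$ gives a homogeneous basis of $\bar D$. Choose a basis $b$ that is orthogonal for both $w$ and $w\circ\varphi$, and an adapted basis $b'$ that is orthogonal for $w$. Set $(p-1)m_i=w(\varphi b_i)-w(b_i)$. The bases $b$, $b'$, $\varphi b$, with weights $m$, $\hh$, $-pm$, define three degree functions on the subspaces of $\bar D$. We say that $w$ is balanced if \eqref{bal} holds for them.

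It is enough to check \eqref{bal} on graded subspaces. Indeed, any $W$ degenerates to a graded subspace whose non-zero Pl\"ucker coordinates, in any homogeneous basis, are among those of $W$.

\smallskip
\emph{Step 1: if $D$ is irreducible, it has a balanced valuation.}
Let $\omega_j$ generate $\det\Fil^jD$. The function $\beta(z)=\sum_{j=1}^{h_1}z(\omega_j)$ on $\B$ is concave and Lipschitz. For $w\in\B_0$ set
$$
\mathcal F_w(z)=\tfrac12\dist(z,w\circ\varphi)^2+\tfrac p2\dist(z,w\circ\varphi^{-1})^2-(p-1)\beta(z).
$$
A graded subspace $W$ defines a germ of segment starting at $w$: take an orthogonal basis of which a part spans $W$, and increase the valuations of the vectors in that part at speed $1$. This germ lies in a common apartment with any given point or flag. Computing each term in such an apartment, we find that the derivative of $\mathcal F_w$ along the germ is
$$-(p-1)(\deg_0W+\deg_1W+\deg_\infty W).$$
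So it is enough to find a $w$ that minimizes $\mathcal F_w$. This function is the sum of a function on $\B_0$ and a convex function on $\mathbb R$, and the latter is minimal at $0$ because $t_H=t_N$. So we need only minimize on $\B_0$.

Fix $o\in\B_0$. Consider the closed ball of centre $o$ and radius $\rho$ in $\B_0$, and send each of its points $w$ to the unique minimizer of $\mathcal F_w$ on the ball. This map is continuous and the ball is a compact absolute retract, so there is a fixed point $w_\rho$. If $\dist(o,w_\rho)<\rho$ for some $\rho$, we are done. Suppose not. By strong convexity, $\mathcal F_w(o)\geq\mathcal F_w(w)+\frac{p+1}2\rho^2$ for $w=w_\rho$, that is
\begin{multline}\label{energy}
\tfrac12\big(\dist(o\circ\varphi^{-1},w)^2-\rho^2\big)+\tfrac p2\big(\dist(o\circ\varphi,w)^2-\rho^2\big)+(p-1)\big(\beta(w)-\beta(o)\big)\\
\geq\tfrac{p+1}2\dist(w,w\circ\varphi)^2 .
\end{multline}
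The left side grows at most linearly in $\rho$, so $\dist(w_\rho,w_\rho\circ\varphi)/\rho\to0$. Hence a subsequence of $(w_\rho)$ tends to a point at infinity fixed by $\varphi$. This point is a flag of $\varphi$-stable subspaces $0\neq W_1\subsetneq\dots\subsetneq W_r=D$, with $r\geq2$, together with real coefficients $a_j$ that are positive for $j<r$. Its Busemann function is $z\mapsto-\sum_ja_j(z-o)(\det W_j)$. Therefore
$$\dist(o\circ\varphi^{\mp1},w_\rho)-\rho\longrightarrow\pm\textstyle\sum_ja_jt_N(W_j).$$
The asymptotic slope of $\beta$ in this direction is $\sum_ja_jt_H(W_j)$, and by concavity it bounds $\limsup\beta(w_\rho)/\rho$ from above. Dividing \eqref{energy} by $\rho$, we get $\sum_ja_j(t_H-t_N)(W_j)\geq0$. This contradicts irreducibility.

\smallskip
\emph{Step 2: bounding the denominators.}
Let $0\leq\alpha_1<\dots<\alpha_r<1$ be the values of a balanced $w$ modulo $\Z$. Moving the $\alpha_j$ while keeping these inequalities changes neither the orthogonal bases nor $\bar D$. For each $W$, fix sets of indices that realize the three minima in \eqref{bal}. Then \eqref{bal} is implied by a linear inequality in the $\alpha_j$, satisfied by $w$. After multiplication by $p-1$, it has bounded integer coefficients and an integer constant term.

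Together with $0\leq\alpha_1\leq\dots\leq\alpha_r\leq1$, these inequalities define a polytope with a bounded number of vertices, all of bounded denominator. The barycentre of the vertices satisfies strictly every defining inequality that $w$ satisfies strictly. So it gives a balanced valuation with values in $\frac1e\Z$, for an $e$ depending only on $p$ and $d$. Rescaling $b$ and $b'$ over $L$ to valuation $0$ gives a balanced basis.

\smallskip
\emph{Step 3: the general case.}
Take $e$ that works in all dimensions up to $d$. By the degeneration argument above, a direct sum of balanced bases is balanced, so the semi-simplification of $D$ has a balanced basis. A balanced basis stays balanced when $\varphi$ is changed slightly, as $\bar g_\infty$ does not change. Finally, by rescaling the blocks of a Jordan-H\"older filtration, we see that $D$ is isomorphic to modules arbitrarily close to its semi-simplification, with the same filtration.
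\end{proof}

\subsection{Finding the data of a balanced basis}

\begin{prop}\label{find}
We can compute $m$, and $g_1,g_\infty$ modulo $p^N$, for some balanced basis, in time polynomial in $N$ and in the size of the input.
\end{prop}

\begin{proof}
Consider the following question: is there a balanced basis for which each $m_i$ lies in a given interval, and $g_1,g_\infty$ are congruent to given matrices modulo $\varpi^j$? It is expressed by a fixed first-order formula over $L$. The parameters are the entries of $\varphi$, the $p^{h_i}$, the given matrices, and some powers of $\varpi$. Indeed, there are finitely many subspaces $W$, and \eqref{bal} becomes a combination of divisibility relations between monomials in the $p^{h_i}$ and the entries of a diagonal matrix.

By quantifier elimination (\cite{Mac,PR}), this formula is equivalent to a fixed Boolean combination of conditions of the form ``this polynomial in the parameters is zero'' or ``is an $r$-th power'', with polynomials over $\Z[\varpi]$. The value of a fixed polynomial at numbers in sparse form has a sparse form of polynomial size. To test the conditions we need its valuation and a bounded number $r'$ of leading digits. For a sum $\sum a_jp^{n_j}$, these are found by making all the $a_j$ prime to $p$, merging the two terms of lowest exponent if their exponents differ by at most $r'$, and repeating.

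So each question is answered in polynomial time. We find $m$ by bisection, using \eqref{mbound}. We then find the $\varpi$-adic digits of $g_1$ and $g_\infty$ one after the other.
\end{proof}

From now on we fix a balanced basis $b$. The algorithm uses only its data.

\section{Bounds for the periods}\label{periods}

Nothing in this section is computed. In the proofs we replace $e$ by a multiple whenever we need a scalar of given rational valuation. The basis $b$ stays balanced.

\subsection{Reminders}

\subsubsection{Rings}

We refer to \cite{FF} for this paragraph. Let $A=W(\cO_{\mathbb C_p}^\flat)\otimes_{\Z_p}R$, let $u=[p^\flat]$, and let $x=u/p$. For $s>0$, the formula $v_s(\sum[a_n]\varpi^n)=\min(s\,v(a_n)+n/e)$, where $v(p^\flat)=1$, defines a valuation. It is invariant under $G_{\Q_p}$ and satisfies $v_s\circ\varphi=v_{ps}$. For an interval $\I$, let $B_\I$ be the completion of $A[1/p,1/u]$ for the $v_s$ with $s\in\I$, and let $B=B_{(0,\infty)}$. For non-zero $a\in B_\I$, the function $s\mapsto v_s(a)$ is concave and piecewise affine. Set $\I_j=(p^{-j},p^{1-j})$. For Fontaine's element $t$, the function $v_s(t)$ is affine on each $\I_j$, and $t/(x-1)$ is a unit of $B_{(1/p,p)}$.

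The residue field of $v_1$ is $\bar\F_p(x^{1/e})$. Integral elements of $B_{(1/p,p)}$ reduce to Laurent polynomials in $x^{1/e}$. If $v_1(a)=0$, the right and left derivatives of $v_s(a)$ at $s=1$ are $\ord_0\bar a$ and $-\ord_\infty\bar a$, where $\ord_0x=1=-\ord_\infty x$.

We call an element of $D_L\otimes_L\operatorname{Frac}B$ \emph{regular} if its coordinates in the basis $bg_1(x-1)^{-\hh}$ lie in $B_{(1/p,p)}$. Then $V_L$ is the space of regular elements of $(D_L\otimes_LB[1/t])^{\varphi=1}$.

\subsubsection{Breuil-Kisin modules}

Let $\fS=R[[u]]$, and let $\cO\subset B$ be the ring of analytic functions of $u$ on the open unit disc. On $\cO$, the valuation $v_s$ is the Gauss valuation of the circle $v(u)=s$. We describe discs and annuli by their range of $s$. Let $\lambda=\prod_{j\geq0}(1-u^{p^j}/p)$. Let $\M$ be the set of elements of $D_L\otimes_L\cO[1/\lambda]$ whose coordinates in the basis $\varphi^j(bg_1(x-1)^{-\hh})$ have no pole on $u^{p^j}=p$, for each $j\geq0$.

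\begin{theo}[{\cite[\S\S1.2, 1.3, 2.1]{Kis}; see also \cite[\S4.4]{BMS}}]\label{kisin}
Let $T$ be a $G_{\Q_p}$-stable $R$-lattice in $V_L$. There is a free $\varphi$-stable $\fS$-module $\fM\subset\M$ with $\fM\otimes_\fS\cO=\M$, on which $\det\varphi$ is a unit times $(u-p)^{t_H}$. Inside $D_L\otimes B[1/t]$ we have $\fM\subset T\otimes_RA$, and this inclusion induces an isomorphism over $W(\mathbb C_p^\flat)\otimes R$.
\end{theo}

In particular $(\fM/\varpi)[1/u]$ is the \'etale $\varphi$-module of the restriction of $T/\varpi$ to the Galois group of $\Q_p(p^{1/p^\infty})$. This field is totally wildly ramified and $\bar V^{ss}$ is tame, so the Jordan-H\"older factors of $(\fM/\varpi)[1/u]$ determine $\bar V^{ss}$.

Let $U\in M_d(A)$ be the matrix of a basis of $\fM$ in a basis of $T$. The equation satisfied by $\det U$ shows that its reduction modulo $\varpi$ has valuation $t_H/(p-1)$. Let $n_0$ be the least integer with $p^{n_0}\geq dh$. Then
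\begin{equation}\label{Ubound}
v_s(U)\geq0\quad\text{and}\quad v_s(\det U)\leq1\qquad\text{for }s\leq p^{-n_0}.
\end{equation}

\subsection{A path of valuations}

For $1\leq s\leq p$ we set
$$w_s\Big(\sum y_ib_i\Big)=\min_i\big(v_s(y_i)+m_i(s-1)\big).$$
We have $w_1\circ\varphi=w_p$, so we can define $w_s$ for all $s>0$ by the rule $w_s\circ\varphi=w_{ps}$. For $1/p\leq s\leq1$ this gives
$$w_s\Big(\sum y_i(bg_\infty)_i\Big)=\min_i\big(v_s(y_i)+pm_i(s-1)\big).$$
We extend $w_s$ to exterior powers. It is Galois invariant. If $\omega$ has coordinates in $B[1/t]$, then $w_s(\omega)$ is concave on the closure of each $\I_j$.

The next lemma is the reason for condition \eqref{bal}.

\begin{lemm}\label{minimum}
Let $\omega$ be an exterior product of $r$ regular elements, with $w_s(\omega)\geq w_1(\omega)=0$ for $s$ near $1$. Let $\bar\omega$ be the reduction for $v_1$ of its vector of coordinates in the basis $(b_I)$.
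\begin{enumerate}
\item The coordinates of $(x-1)^{dh}\bar\omega$ are linear combinations of powers $x^\alpha$ with $|\alpha|\leq dh$.
\item Suppose that the ratios of the coordinates of $\bar\omega$ are in $\F_p$, so that $\bar\omega=a\,\omega_W$, where $\omega_W$ is a Pl\"ucker vector of some $W\subset\F_p^d$. Then $a$ is a constant multiple of $x^{-\deg_0W}(x-1)^{-\deg_1W}$, and $w_s(\omega)=0$ for $s$ near $1$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $c\in\{0,1,\infty\}$, let $\bar\omega_{c,I}$ be the reduced coordinates in the basis $((bg_c)_I)$. By regularity, $(x-1)^{\hh_I}\bar\omega_{1,I}$ is a Laurent polynomial in $x^{1/e}$. The signs of the two derivatives of $w_s(\omega)$ at $s=1$ give
$$\ord_0\bar\omega_{0,I}\geq-m_I,\qquad\ord_\infty\bar\omega_{\infty,I}\geq pm_I.$$
With \eqref{mbound}, this proves (1). In case (2), it shows that $a'=x^{\deg_0W}(x-1)^{\deg_1W}a$ is a finite combination of rational powers of $x$, with $\ord_0a'\geq0$ and $\ord_\infty a'\geq-\sum_c\deg_cW\geq0$. So $a'$ is constant and these inequalities are equalities. Hence both derivatives vanish.
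\end{proof}

To apply part (2) we need a criterion for being constant. The logarithm that appears is the one familiar from the bounds of Dwork and Robba \cite{DR}. Let $\mathcal H_j$ be the completion for $v_1$ of $L(z)$, where $z=\varphi^{-j}(u)/p^{1/p^j}$, so that $z^{p^j}=x$.

\begin{lemm}\label{constant}
Let $q\in\mathcal H_j$ be integral, with $\bar q\in\F_p(z)$ of degree at most $M$. Suppose that $v_1(dq/dz)>\log_pM$, or that $v_1(\sigma q-q)>\log_pM+2$ for all $\sigma\in G_{\Q_p}$. Then $\bar q\in\F_p$.
\end{lemm}

\begin{proof}
The divided derivatives $q^{[i]}=q^{(i)}/i!$ satisfy $iq^{[i]}=(dq/dz)^{[i-1]}$, so $v_1(q^{[i]})\geq v_1(dq/dz)-v(i)$. Under the first hypothesis, $\bar q(z+Y)-\bar q(z)$ therefore vanishes to order more than $M$ at $Y=0$. So it is zero.

Let $\epsilon\in\mathbb C_p^\flat$ be a compatible system of primitive $p$-power roots of unity. We have $v_1([\epsilon]-1)=p/(p-1)$. As $G_{\Q_p}$ acts transitively on the systems of $p$-power roots of $p$, there is a $\sigma$ with $\sigma z=[\epsilon]z$. In the expansion $\sigma q-q=\sum_{i\geq1}([\epsilon]-1)^iz^iq^{[i]}$, the first term dominates. So $v_1(dq/dz)=v_1(\sigma q-q)-p/(p-1)$, and the second hypothesis implies the first.
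\end{proof}

We will also use the following consequence of the theory of elementary divisors. Let $\Theta$ be an invertible matrix over a valued field, whose elementary divisors have valuations $\delta_1\leq\dots\leq\delta_d$. The valuation of $\wedge^r\Theta$ is $\Delta_r=\delta_1+\dots+\delta_r$. If $0<r<d$, and $\omega,\omega'$ are integral combinations of the columns of $\wedge^r\Theta$, then
\begin{equation}\label{gap}
\text{all $2\times2$ minors of $(\omega,\omega')$ have valuation at least }2\Delta_r+(\delta_{r+1}-\delta_r).
\end{equation}

\subsection{The Galois lattice}

Let $T=\{y\in V_L: w_1(y)\geq0\}$. It is a Galois stable lattice.

\begin{prop}\label{lattice}
There is a basis $\tau$ of $T$ such that $w_s(\tau_i)\geq0$ and $w_s(\det\tau)=O(\log h)$ for all $s>0$.
\end{prop}

\begin{proof}
Let $\tau$ be a basis of $T$ that is orthogonal for $w_1$ over $L$. As $\tau_I$ is fixed by $\varphi$, we have $w_{ps}(\tau_I)=w_s(\tau_I)$. By concavity, $w_s(\tau_I)$ is therefore minimal at $s=1$. By Lemma \ref{minimum}(2) with $r=d$, the function $w_s(\det\tau)$ is constant near $1$, hence constant. It remains to bound $w_1(\det\tau)$.

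We enlarge $L$ and rescale so that $w_1(\tau_i)=0$, which changes $w_1(\det\tau)$ by at most $d$. The basis stays orthogonal, because the powers of the new uniformizer below the degree of the extension form an orthogonal basis of the new ring $B$ over the old one. So $\tau$ spans the new lattice $\{w_1\geq0\}$, to which we apply \eqref{Ubound}. Write $\tau=b\Omega$, and define $\delta_r$ and $\Delta_r$ from $\Omega$ and $v_1$. Then $\delta_1=0$, and the columns of $\bar\Omega$ are linearly independent over $\F_p$. It is enough to derive a contradiction from the assumption that, for some $r$,
$$\gamma=\delta_{r+1}-\delta_r>4+\log_p(2dhp^{n_0}).$$
Set $\omega^I=p^{-\Delta_r}\tau_I$ for $\#I=r$. By \eqref{gap}, the reductions $\bar\omega^I$ span a line. Those that are non-zero satisfy the hypothesis of Lemma \ref{minimum}.

We first show that this line is defined over $\F_p$. The matrix $\Theta=\Omega\,\varphi^{-n_0}(U)$ expresses in the basis $b$ the image under $\varphi^{-n_0}$ of a basis of $\fM$, so its entries are in $\mathcal H_{n_0}$. Let $\omega'$ be a column of $\wedge^r\Theta$ of least valuation. By \eqref{Ubound}, this valuation is at most $\Delta_r+1$, and $\omega'$ and all its Galois conjugates are integral combinations of the columns of $\wedge^r\Omega$. Let $q$ be the quotient of a coordinate of $\omega'$ by a coordinate of least valuation. By \eqref{gap}, we have $v_1(\sigma q-q)\geq\gamma-2$ for all $\sigma$, and $\bar q$ is the corresponding ratio of coordinates on our line. By Lemma \ref{minimum}(1), $\bar q$ has degree at most $2dhp^{n_0}$ in $z$. So $\bar q\in\F_p$ by Lemma \ref{constant}.

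Now fix $J$ with $\bar\omega^J\neq0$. By Lemma \ref{minimum}(2), we have $w_s(\omega^J)=0$ near $s=1$, and $\bar\omega^I=\kappa_I\bar\omega^J$ with $\kappa_I\in\bar\F_p$. We show that $\kappa_I\in\F_p$. The function $w_s(\omega^I-[\kappa_I]\omega^J)$ is non-negative, and it is positive at $s=1$. By concavity it is positive on $(1/p,p)$. Applying $\varphi$, we see that $w_s(\omega^I-[\kappa_I^p]\omega^J)$ is positive on $(1/p^2,1)$. Taking $s$ slightly less than $1$, we get $\kappa_I=\kappa_I^p$.

Finally, write $\Omega=k_1p^\delta k_2$, with $k_1$ and $k_2$ invertible over the valuation ring of $v_1$. Then $(\kappa_I)$ is a Pl\"ucker vector of the span of the first $r$ rows of $\bar k_2$. So this span is defined over $\F_p$, and these rows kill a non-zero vector of $\F_p^d$. As $\delta_{r+1}>0$, this vector is killed by $\bar\Omega$, which is a contradiction.
\end{proof}

\subsection{A modified Breuil-Kisin module}

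Let $\fM$ be attached to $T$, and set $\eps_i=x^{-\lfloor m_i\rfloor}b_i$. Let $\N$ be the vector bundle on the open disc that agrees with $\M$ outside $u=0$ and has basis $\eps$ near $u=0$. Let $\fN=\fM[1/u]\cap\N$. We have $\fM\subset\fN\subset u^{-dh}\fM$, and $u^{-dh}\fM/\fN$ is free over $R$. So $\fN$ is free over $\fS$, and $\fN\otimes\cO=\N$.

Fix a basis $f$ of $\fN$. For $j\geq0$, the family $\varphi^j(\eps)$ is a basis of $\N$ on the annulus $\I_j$. It is orthogonal for $w_s$ there, with valuations between $0$ and $p-1$. We write
$$f=\varphi^j(\eps)\,\Xi_j.$$
The matrix $\Xi_0$ is analytic and invertible on the whole disc $s>1$.

\begin{theo}\label{bound}
There is an integer $C=O(\log h)$, with $C\geq2p$, such that $w_s(f_i)\geq-C$ for $0<s\leq p$, and $v_s(\Xi_j^{\pm1})\geq-C$ for all $j\geq0$ and $s\in\I_j$.
\end{theo}

\begin{proof}
Let $\Delta_r(s)=\min_{\#I=r}w_s(f_I)$. By Cramer's rule, it is enough to bound $\Delta_1$ from below and $\Delta_d$ from above on $(0,p]$. For $s\leq p^{-n_0}$, Proposition \ref{lattice} and \eqref{Ubound} give $\Delta_r(s)\geq-r$ and $\Delta_d(s)=O(\log h)$.

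Up to a unit of $\cO$, we have $\det f=u^{-\sum\lfloor m_i\rfloor}\lambda^{-t_H}\det b$. So the slope of $\Delta_d$ on $\I_j$ is
$$p^j\sum m_i-t_H\frac{p^j-1}{p-1}-\sum\lfloor m_i\rfloor=\sum(m_i-\lfloor m_i\rfloor),$$
and $|\Delta_d|=O(\log h)$ on $(0,p]$.

Write $u\,df/du=fZ$, where the elements of $D_L$ are constant. Using the orthonormal basis $\varphi^{n_0}(b)$, we see that $v_s(Z)\geq-O(\log h)$ at $s=p^{-n_0}$. The local bases of $\N$ show that $\lambda Z$ is analytic on the open disc. Also $-n_0\leq v_s(\lambda)\leq0$ for $s\geq p^{-n_0}$. By the maximum principle, $v_s(Z)\geq-O(\log h)$ for all these $s$.

Choose $C_1=O(\log h)$ that is at least $d$ and bounds both $|\Delta_d|$ and $-v_s(Z)$ in these ranges. Let $C_2=C_1+\log_p(2dhp^{n_0})$. We claim that
$$\Delta_r(s)+C_2\,r(d-r)\geq-C_1\qquad\text{for }0\leq r\leq d,\quad p^{-n_0}\leq s\leq p,$$
which finishes the proof.

Suppose not, and choose $(r,s)$ minimizing the left side, with $s$ as small as possible. Then $0<r<d$ and $s>p^{-n_0}$. The function $\Delta_r$ is concave on each $\I_j$, and it is non-decreasing on $\I_0$ because $\Xi_0$ is a matrix of power series. So $s=p^{-j}$ with $0\leq j<n_0$. Minimality in $r$ gives $\Delta_{r+1}-2\Delta_r+\Delta_{r-1}\geq2C_2$ at this point.

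Let $\Theta\in\GL_d(\mathcal H_j)$ be the matrix of $\varphi^{-j}(f)$ in the basis $b$. Its elementary divisors satisfy $\delta_{r+1}-\delta_r\geq2C_2$, and we have $z\,d\Theta/dz=\Theta\,\varphi^{-j}(Z)$. Let $\omega=\varphi^{-j}(f_I)$ be a column of $\wedge^r\Theta$ of least valuation. After rescaling, it satisfies the hypothesis of Lemma \ref{minimum}. Let $q$ be the quotient of one of its coordinates by a coordinate of least valuation. Applying \eqref{gap} to $\omega$ and $z\,d\omega/dz$, we get $v_1(dq/dz)\geq2C_2-C_1$. By Lemmas \ref{minimum}(1) and \ref{constant}, $\bar q\in\F_p$. By Lemma \ref{minimum}(2), $w_s(f_I)$ is then constant near $p^{-j}$. This contradicts the choice of $s$.
\end{proof}

\section{Computing with the digits of the weights}\label{digits}

The recursion of this section is what removes the dependence on $h$. Modulo $p$, it is the self-similarity under Frobenius that underlies the syzygy gaps of Han, Monsky and Teixeira (see \cite{Tei}). We show that it persists modulo $p^N$, provided we keep $O(N)$ terms of each expansion.

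\subsection{Expansions at three points}

Fix $N\geq1$. Let $R_N=R/p^N$ and $S=R_N[x,x^{-1},(x-1)^{-1}]$. Set $t_0=x$, $t_1=x-1$, $t_\infty=1/x$, and
$$\A=\prod_{c\in\{0,1,\infty\}}R_N((t_c))^d,\qquad\A_k=\prod_ct_c^kR_N[[t_c]]^d.$$
For $\mu=(\mu_0,\mu_1,\mu_\infty)\in(\Z^d)^3$, let $\Gamma(\mu)\subset\A$ be the image of $S^d$ under the map $Y\mapsto(t_c^{\mu_c}g_c^{-1}Y)_c$. Let
$$\J(\mu)=\big(\Gamma(\mu)+\A_{2N}\big)\cap\A_{-2N}.$$
We represent $\J(\mu)$ by generators of its image in $\A_{-2N}/\A_{2N}$, which is free of rank $12Nd$ over $R_N$.

\subsection{The recursion}

\begin{prop}\label{recursion}
If the entries of $\mu$ are at most $M$ in absolute value, then $\J(\mu)$ can be computed in time polynomial in $N$ and $\log M$.
\end{prop}

\begin{proof}
The module $\J(0)$ is generated modulo $\A_{2N}$ by the expansions of the vectors $Y/(x(x-1))^{2N}$, with $Y$ polynomial of degree at most $6N$. In general write $\mu=p\mu'+\nu$, where $\mu'$ is $\mu/p$ rounded towards zero. It is enough to compute $\J(\mu)$ from $\J(\mu')$.

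Let $\phi$ be the $R_N$-algebra endomorphism $x\mapsto x^p$ of $S$ and of the rings $R_N((t_c))$. It is well defined because $\phi(t_1)=t_1^p\eta$, where $\eta\in1+p\Z[t_1^{-1}]$ is a unit. As $\eta$ has degree $p-1$ in $t_1^{-1}$, every power $\eta^a$ with $a\in\Z$ is a polynomial in $t_1^{-1}$ over $R_N$ of degree at most $(p-1)(N-1)$. It can be computed by repeated squaring.

Each of our four rings is free over its image under $\phi$, with basis $1,x,\dots,x^{p-1}$. So the map
$$\Psi:\A^p\to\A,\qquad (z_i)_{0\leq i<p}\mapsto\Big(t_c^{\mu_c}\phi(t_c)^{-\mu'_c}\sum_ix^i\phi(z_{i,c})\Big)_c$$
is bijective, and it sends $\Gamma(\mu')^p$ onto $\Gamma(\mu)$. The diagonal factor is $t_c^{\nu_c}$ for $c=0,\infty$, and $t_1^{\nu_1}\eta^{-\mu_1'}$ for $c=1$. For $k\in\Z$, the three components of $\Psi(\A_k^p)$ are therefore
$$t_0^{pk+\nu_0}R_N[[t_0]]^d,\qquad t_1^{pk+\nu_1}\eta^{k-\mu_1'}R_N[[t_1]]^d,\qquad t_\infty^{pk+\nu_\infty-(p-1)}R_N[[t_\infty]]^d.$$
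Hence $\A_{pk+2(p-1)N}\subset\Psi(\A_k^p)\subset\A_{pk-2(p-1)N}$. In particular $\Psi(\A_{2N}^p)\subset\A_{2N}$ and $\Psi(\A_{-2N}^p)\supset\A_{-2N}$. It follows that
$$\J(\mu)=\big(\Psi(\J(\mu')^p)+\A_{2N}\big)\cap\A_{-2N}.$$
This is a computation of linear algebra in $\A_{-4pN}/\A_{2N}$, with no loss of precision.
\end{proof}

\section{Computing sections}\label{sections}

Let $s_j=(p+1)/(2p^j)$ be the midpoint of $\I_j$. For a section $y$ of $\N$, let $y^{(j)}$ be its vector of coordinates in the basis $\varphi^j(\eps)$. We say that a vector $z$ of Laurent polynomials is \emph{$N$-close to $y$ at $s_j$} if $v_{s_j}(z-y^{(j)})\geq N$.

For a Laurent series $\xi=\sum\xi_iu^i$ we set $v_s(\xi)=\inf(v(\xi_i)+is)$. We write $\xi^+$ and $\xi^-$ for its parts of non-negative and of negative degree. Then $v_s(\xi^+)$ is non-decreasing in $s$, and $v_s(\xi^-)$ is non-increasing.

\subsection{Computing locally}

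Let $\mathcal A_j$ be the annulus $p^{-j-1}<s<p^{1-j}$. In the next lemma, the two members of a pair are compared with a section at $s_j$ and at $s_{j+1}$ respectively.

\begin{lemm}\label{local}
Given $j\geq0$ and $N\geq0$, we can compute, in time polynomial in $N$, $p^j$ and $\log h$, generators of an $R$-module $\cS_j$ of pairs of vectors of Laurent polynomials such that:
\begin{enumerate}
\item for every section $y$ of $\N$ on $\mathcal A_j$ with $w_s(y)\geq2p$ throughout, some pair in $\cS_j$ is $N$-close to $y$;
\item every pair in $\cS_j$ is $N$-close to a section of $\N$ on $\mathcal A_j$.
\end{enumerate}
\end{lemm}

\begin{proof}
We first treat $j=0$, with $p$ in place of $2p$. Let $\mu=(\lfloor m\rfloor,\hh,-p\lfloor m\rfloor)$ and $\Pi=p^{(p-1)(m-\lfloor m\rfloor)}$. For $y=bY$, set $Y_c=t_c^{\mu_c}g_c^{-1}Y$. Then $y$ is a section on $\mathcal A_0$ if and only if $Y_1$ is analytic there. Moreover $Y_0=y^{(0)}$ and $Y_\infty=\Pi y^{(1)}$.

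Let $N'=2(N+2C+p)$, and compute $\J(\mu)$ over $R_{N'}$. Let $\cS_0$ be the set of pairs $(z_0,\Pi^{-1}z_\infty)$ with $z_c\in\bigoplus_{-2N'\leq i<2N'}t_c^iR^d$, such that $(z_0,z_1,z_\infty)$ lies in $\J(\mu)$ modulo $p^{N'}$ for some $z_1\in R_{N'}[[t_1]]^d$. Let $\theta_0=p-1$ and $\theta_\infty=1-1/p$ be the lengths of $\I_0$ and $\I_1$. At the corresponding midpoint, $t_c$ has valuation $\theta_c/2\geq1/4$.

Suppose that $w_s(y)\geq p$ on $\mathcal A_0$. For $c=0,\infty$, the coefficient of $t_c^i$ in $Y_c$ then has valuation at least $\max(0,-i\theta_c)$. Also $Y_1\in R\langle x,x^{-1}\rangle^d$. So $Y$ reduces to an element of $S^d$ whose expansion lies in $\A_{-2N'}$ and has no pole at $1$. The truncations of $Y_0$ and $Y_\infty$ therefore give a pair in $\cS_0$. The omitted terms have valuation at least $N'/2$ at the midpoints. This proves (1).

Conversely, a pair in $\cS_0$ comes from an element of $S^d$ whose component at $1$ is in $R_{N'}[x,x^{-1}]^d$. We lift this component to $R[x,x^{-1}]^d$. This gives a section $y$ on $\mathcal A_0$ such that
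$$Y_c\in z_c+p^{N'}\pi_c+t_c^{2N'}R[[t_c]]^d\qquad\text{with }\pi_c\in R((t_c))^d,\quad c=0,\infty.$$
We have to remove the terms $p^{N'}\pi_c$, whose poles may have large order. They define sections $f\xi_0$ on $\I_0$ and $f\xi_\infty$ on $\I_1$. Letting $s$ tend to $1$ in Theorem \ref{bound}, we get $v_1(\xi_c)\geq N'-C-p$. The section $y'=f(\xi_0^-+\xi_\infty^+)$ is defined on all of $\mathcal A_0$. It differs from $f\xi_0$ by $f(\xi_\infty-\xi_0)^+$ on $\I_0$, and from $f\xi_\infty$ by $f(\xi_0-\xi_\infty)^-$ on $\I_1$. The coordinates of these differences have valuation at least $N'-2C-p$ at $s_0$ and $s_1$ respectively. So the pair is $N$-close to $y-y'$, which proves (2).

For general $j$, we set $\cS_j=\sum_{0\leq i<p^j}u^i\varphi^j(\cS_0)$. A section on $\mathcal A_j$ is uniquely of the form $\sum_{0\leq i<p^j}u^i\varphi^j(y_i)$, with the $y_i$ sections on $\mathcal A_0$. This decomposition is orthogonal for $w_s$, and $0\leq v_s(u^i)\leq p$ on $\mathcal A_j$. Both properties follow.
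\end{proof}

\subsection{Sections on a disc}

We now compare tuples $(z_0,\dots,z_n)$ with sections at $s_0,\dots,s_n$.

\begin{prop}\label{global}
Given $n\geq1$ and $N\geq0$, we can compute, in time polynomial in $N$, $p^n$ and $\log h$, generators of an $R$-module $\cS$ of such tuples with the following properties, where $\xi$ denotes a vector of power series.
\begin{enumerate}
\item If $v_{s_{n+1}}(\xi)\geq3C$, then some element of $\cS$ is $N$-close to $f\xi$.
\item Every element of $\cS$ is $N$-close to some $f\xi$ with $v_{s_n}(\xi)\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{local} with $N_1=N+2C$. Consider the families $(z_j,z_j')_{0\leq j<n}\in\prod_j\cS_j$ that satisfy, with $z_n=z'_{n-1}$,
$$v_{s_0}(z_0^-)\geq N_1,\qquad v_{s_j}(z_j-z'_{j-1})\geq N_1\ \ (0<j<n),\qquad v_{s_n}(z_n)\geq0.$$
These are linear congruences. Let $\cS$ be the set of the tuples $p^C(z_0,\dots,z_n)$. For (1), apply Theorem \ref{bound} and Lemma \ref{local}(1) to $p^{-C}f\xi$.

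For (2), let $f\xi_j$ be a section on $\mathcal A_j$ to which $(z_j,z_j')$ is $N_1$-close, and let $f\xi_{-1}=\eps z_0^+$. Then $\xi_{-1}^-=0$. The differences $\zeta_j=\xi_j-\xi_{j-1}$, for $0\leq j<n$, satisfy $v_{s_j}(\zeta_j)\geq N_1-C$. Set $\xi=\xi_{n-1}^+$. Then
$$\xi-\xi_j=\sum_{i>j}\zeta_i^+-\sum_{i\leq j}\zeta_i^-$$
has valuation at least $N_1-C$ for $s_{j+1}\leq s\leq s_j$. So $(z_0,\dots,z_n)$ is $N$-close to $f\xi$, and the condition on $z_n$ gives $v_{s_n}(\xi)\geq-C$.
\end{proof}

\section{Computing the reduction from the sections}\label{reduction}

\subsection{An approximation of Frobenius}

Write $\varphi(f)=fP$. The matrices $P^{\pm1}$ have entries in $\fS[1/u,1/(u-p)]$, so their Laurent expansions on $0<s<1$ have integral coefficients. On $\I_1$ we have $P=\Xi_1^{-1}\varphi(\Xi_0)$. By Theorem \ref{bound}, the coefficient of $u^{-i}$ in $P^{\pm1}$ therefore has valuation at least $i-2C$. Set
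$$c_0=(p-1)(3d+11)C,\qquad Q=(u^{c_0}P)^+\in M_d(\fS).$$
Then $\bar Q=u^{c_0}\bar P$, the matrix $u^{2c_0}\bar Q^{-1}$ is integral, and
\begin{equation}\label{PQ}
v_s(u^{c_0}P-Q)\geq c_0-2C\qquad\text{for }s\leq1.
\end{equation}
As $p-1$ divides $c_0$, the \'etale $\varphi$-module with matrix $\bar Q$ is isomorphic to $(\fM/\varpi)[1/u]$.

Let $X_a=\N/u^a\N$. We compute in it using the basis $(u^i\eps_j)$. Let $X_a^\circ$ be the image of $\fN$ in $X_a$, and let $\tilde\varphi$ be the operator $f\xi\mapsto fQ\varphi(\xi)$ on $X_a$. It preserves $X_a^\circ$.

\begin{prop}\label{approx}
In time polynomial in $a$ and $\log h$, we can compute a lattice $\cL\subset X_a$ and an $L$-linear endomorphism $\Phi_a$ of $X_a$ such that
\begin{equation}\label{sandwich}
p^{3C}X_a^\circ\subset\cL\subset X_a^\circ
\end{equation}
and $(\Phi_a-\tilde\varphi)X_a^\circ\subset p^{c_0-7C}X_a^\circ$.
\end{prop}

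\begin{proof}
Let $n\geq1$ be minimal with $as_n<1/e$. If $\xi$ is a vector of power series and $v_{s_n}(\xi)\geq r$ for an integer $r$, then the image of $f\xi$ lies in $p^rX_a^\circ$. Compute $\cS$ with $N=pa+c_0+C$. For $z\in\cS$, let $\jet(z)$ be the image of $\eps z_0^+$ in $X_a$. If $z$ is $N$-close to $f\xi$, then $\jet(z)\equiv f\xi$ modulo $p^{c_0}X_a^\circ$. By Proposition \ref{global} and Nakayama's lemma, $\cL=\jet(\cS)$ satisfies \eqref{sandwich}.

Let $z\in p^{3C}\cS$. It is $N$-close to some $f\xi$ with $v_{s_n}(\xi)\geq3C$. The vector $\xi'=Q\varphi(\xi)$ satisfies $v_{s_{n+1}}(\xi')\geq3C$. From \eqref{PQ} and the equality $\varphi(\Xi_{n-1})=\Xi_nP$, we get
$$v_{s_n}\big(\Xi_n\xi'-u^{c_0}\varphi(z_{n-1})\big)\geq c_0.$$
By Proposition \ref{global}(1), there is therefore a $z'\in\cS$ with $v_{s_n}(z'_n-u^{c_0}\varphi(z_{n-1}))\geq c_0$, and we can find one by linear algebra. Any such $z'$ is $N$-close to some $f\xi''$, and then $v_{s_n}(\xi''-\xi')\geq c_0-C$. So
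$$\jet(z')\equiv\tilde\varphi(\jet(z))\pmod{p^{c_0-C}X_a^\circ}.$$
We do this for elements $z$ whose jets form a basis of $p^{3C}\cL$, and we set $\Phi_a(\jet(z))=\jet(z')$. As $p^{3C}\cL\supset p^{6C}X_a^\circ$, the estimate follows.
\end{proof}

\subsection{Finding a free lattice}\label{free}

The lattice $\cL$ need not be stable under Frobenius, or free over $R[u]/u^a$. As in \cite{CL}, we make it stable by iterating Frobenius. We make it free by dividing by powers of $u$. Let $\Lambda_i\subset X_1$ be the lattice of the coefficients of $u^i$ in the elements of $\cL\cap u^iX_a$. Set
$$\delta=3Cde,\qquad a_0=2c_0(\delta+3).$$
Start with $a=(\delta+2)a_0$ and the lattice of Proposition \ref{approx}.
\begin{enumerate}
\item Compute $\Phi_a$, and replace $\cL$ by the smallest lattice that contains it and is stable under $u$ and $\Phi_a$. Then $\Lambda_0\subset\Lambda_1\subset\cdots$.
\item If $\Lambda_0=\Lambda_{a_0}$, stop.
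\item Otherwise, replace $\cL$ by $u^{-a_0}(\cL\cap u^{a_0}X_a)\subset X_{a-a_0}$, replace $a$ by $a-a_0$, and return to (1).
\end{enumerate}
These operations preserve \eqref{sandwich}. So step (1) takes at most $\delta a$ iterations. Step (3) enlarges $\Lambda_0$ strictly, so it is performed at most $\delta$ times, and we always have $a>a_0$.

When we stop, we choose $f_1',\dots,f_d'\in\cL$ lifting a basis of $\Lambda_0$. They form a basis over $R[u]/u^{a_0}$ of the image of $\cL$ in $X_{a_0}$. We compute the matrix $Q'\in M_d(R[u])$ of degree less than $a_0$ such that $\Phi_a(f')=f'Q'$ in $X_{a_0}$.

\begin{prop}\label{same}
The $\varphi$-module over $\F_p((u))$ with matrix $\bar Q'$ is \'etale, and it has the same Jordan-H\"older factors as $(\fM/\varpi)[1/u]$.
\end{prop}

\begin{proof}
By \eqref{sandwich}, we have $p^{3C}f=f'H$ in $X_{a_0}$ for some $H\in M_d(R[u])$, and $\det H(0)$ divides $\varpi^\delta$. Applying $\tilde\varphi$, we get $HQ\equiv Q'\varphi(H)$ modulo $(p^{c_0-10C},u^{a_0})$. As $c_0-10C>3Cd$, the next lemma applies with $\kappa=2c_0$.
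\end{proof}

\begin{lemm}
Let $Q,Q',H\in M_d(\fS)$, and let $\delta\geq0$, $\kappa>0$ and $a>(\delta+2)\kappa$ be integers. Suppose that $u^\kappa\bar Q^{-1}$ is integral, that $\det H(0)$ divides $\varpi^\delta$, and that $HQ\equiv Q'\varphi(H)$ modulo $(\varpi^{\delta+1},u^a)$. Then $\det\bar Q'\neq0$, and the $\varphi$-modules over $\F_p((u))$ given by $\bar Q$ and $\bar Q'$ have the same Jordan-H\"older factors.
\end{lemm}

\begin{proof}
We use induction on $\delta$. The map $Y\mapsto\bar Q'\varphi(Y)\bar Q^{-1}$ is a contraction of $\bar H+u^{a-\kappa}M_d(\F_p[[u]])$, because $p(a-\kappa)-\kappa>a-\kappa$. Its fixed point $Y$ is a morphism between the two $\varphi$-modules. If $\det Y\neq0$ we are done. This is always the case when $\delta=0$.

Otherwise, the saturation of the image of $Y$ is a $\varphi$-stable direct summand of rank $r<d$. After a change of basis over $\fS$, we can assume that it is spanned by the first $r$ basis vectors. Then $\bar Q'$ is block upper triangular. After truncating $H$ modulo $u^{a-\kappa}$, the last $d-r$ rows of $H$ are divisible by $\varpi$. Let $\Pi$ be the diagonal matrix with $r$ entries $1$ followed by $d-r$ entries $\varpi$. The matrices $Q$, $\Pi^{-1}Q'\Pi$ and $\Pi^{-1}H$ satisfy the hypotheses with $\delta-1$ and $a-\kappa$. The reduction of $\Pi^{-1}Q'\Pi$ is block lower triangular, with the same diagonal blocks as $\bar Q'$. We conclude by induction.
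\end{proof}

\subsection{Jordan-H\"older factors}\label{JH}

The last step is known; see \cite{LB} and \cite{CL}. In fixed dimension it can be done as follows. Take a non-zero vector $y$ in the $\varphi$-module over $\F_p(u)$ with matrix $\bar Q'$, and find the shortest relation $\sum a_i\varphi^i(y)=0$. The Galois representation of the submodule generated by $y$ is dual to the space of roots of $\sum a_iY^{p^i}$. Filter the roots by their valuation. The graded pieces consist of the leading monomials of the roots, which are read off from the Newton polygon and from the leading terms of the $a_i$. The Galois action on these monomials is tame and explicit. Then pass to the quotient and repeat. All the rational functions that appear have degree $O(a_0)$.

\section{Summary of the algorithm}

\subsection{The algorithm}

Let $F=\K=\Q_p$. We take for $C$ an integer depending only on $p$, $d$ and $h$ for which Theorem \ref{bound} holds.
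\begin{enumerate}
\item Find the data of a balanced basis, to the precision needed in step (2), by Proposition \ref{find}.
\item Compute $\J(\mu)$ for $\mu=(\lfloor m\rfloor,\hh,-p\lfloor m\rfloor)$ by Proposition \ref{recursion}.
\item Deduce the lattice $\cL$ and the operators $\Phi_a$ by Propositions \ref{global} and \ref{approx}.
\item Compute $\bar Q'$ as in Paragraph \ref{free}.
\item Read off $\bar V^{ss}$ as in Paragraph \ref{JH}.
\end{enumerate}
The result is correct by Proposition \ref{same} and Theorem \ref{kisin}.

The integers $c_0$ and $\delta$ are $O(\log h)$. The integer $a$, the number $p^n$ of Proposition \ref{approx}, and all the precisions $N$ are $O(\log^3h)$. So the lattices that we manipulate have rank polynomial in $\log h$. They lie between $p^M$ and $p^{-M}$ times a lattice spanned by monomials, where $M$ is polynomial in $\log h$; for $X_a^\circ$ this follows from the bound on $\Xi_0$. Their sums, intersections and images are therefore computed by Gaussian elimination over a quotient of $R$ of polynomial length. Thus steps (2) to (5) take time polynomial in $\log h$, and step (1) takes time polynomial in the size of the input. This proves the Theorem for $F=\K=\Q_p$.

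\subsection{Other fields}\label{otherfields}

Let $F$ and $\K$ be as in the Theorem, and let $E$ be the residue field of $\K$. There are finitely many semi-simple representations $\rho$ of $G_F$ of dimension $d$ over $E$. For each of them we fix a crystalline representation $W_\rho$ over $\K$ whose semi-simplified reduction is a non-zero multiple of $\rho^\vee$. To construct it, note that an irreducible representation over $\bar\F_p$ is induced from a character of an unramified extension. We lift this character to a product of Lubin-Tate characters and an unramified character of finite order. Then we induce, restrict scalars to $\K$, and take direct sums. The filtered $\varphi$-module of $W_\rho$ has matrices with algebraic entries.

Consider $\operatorname{Ind}_{G_F}^{G_{\Q_p}}(V\otimes_\K W_\rho)$ as a representation over $\Q_p$. It is crystalline of fixed dimension, and its filtered $\varphi$-module is that of $V\otimes W_\rho$ with scalars restricted to $\Q_p$. Once the weights are ordered, the entries of its Frobenius matrix are fixed linear forms in the coordinates of the input, with algebraic coefficients. Algebraic elements of $\Q_p$ are first-order definable, so the proof of Proposition \ref{find} applies. Hence we can compute the reduction of each of these representations in polynomial time.

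Let $\Gamma$ be the image of $G_F$ in a finite quotient of $G_{\Q_p}$, large enough that every $\rho$ factors through $\Gamma$. The sum of a Brauer character over the $p$-regular elements of $\Gamma$ does not change when the representation is conjugated by $G_{\Q_p}$ or twisted by an automorphism of $E$. So the reductions that we have computed determine
$$\sum_{\gamma\in\Gamma\ p\text{-regular}}\chi_{\bar V^{ss}}(\gamma)\,\overline{\chi_\rho(\gamma)}$$
for every $\rho$. This Hermitian form is positive definite and $\bar V^{ss}$ is one of the $\rho$. So these numbers determine $\bar V^{ss}$, and the Theorem is proved.

\section{An example of a balanced basis}\label{example}

Let $h=k-1$, and let $a_p\in p\Z_p$. The dual of $V_{k,a_p}$ is attached to the module with
$$\varphi(e_1)=p^he_2,\qquad\varphi(e_2)=-e_1+a_pe_2,\qquad\Fil^1=\Fil^h=\Q_pe_1.$$
Set $\nu=\min(v(a_p),h/(p+1))$ and $\alpha=a_p/p^\nu$, and take $e=p+1$. The basis $b_1=e_1$, $b_2=p^{h-\nu}e_2-\alpha e_1$ is balanced, with
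$$m=\Big(\frac{\nu}{p-1},\frac{h-\nu}{p-1}\Big),\qquad g_1=1,\qquad g_\infty=\begin{pmatrix}\alpha&-1\\1&0\end{pmatrix}.$$
Indeed, for the line spanned by $b_1$, the sum in \eqref{bal} is $((p+1)\nu-h)/(p-1)\leq0$. For any other line it has the form $m_i-pm_j$, and it can be positive only if $(i,j)=(2,1)$. That case requires $\bar\alpha=0$, and then $\nu=h/(p+1)$ and $m_2=pm_1$.

So for these representations the first step of the algorithm is explicit. The remaining steps use only $k$, $\nu$ and the first $O(\log^3k)$ digits of $\alpha$.

\end{document}
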